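\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title[Coupled Duffing-van der Pol oscillators]{Integrability of coupled force-free Duffing-van der Pol oscillators and related nonlinear networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The force-free Duffing-van der Pol oscillator is known to be completely integrable for a special choice of its parameters. We study the same question for $N$ coupled oscillators. For a nonlinear coupling through an arbitrary quadratic form we obtain the general solution, for every $N$, by one quadrature. For linear coupling we prove that complete integrability is always lost, for all parameters and all coupling matrices, even if every differentially algebraic function is admitted as a first integral. When each oscillator is driven by some other one, we determine all such integrals: they are functions of explicit ones, whose number is given by a Kalman rank formula. The method also covers van der Pol and FitzHugh-Nagumo networks.
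\end{abstract}

\section{Introduction}

The force-free Duffing-van der Pol oscillator
\begin{equation}
\ddot x+(\alpha+\beta x^2)\dot x-\gamma x+x^3=0 \label{dvp}
\end{equation}
combines nonlinear damping with a cubic restoring force. For
\begin{equation}
\alpha=4/\beta,\qquad \gamma=-3/\beta^2 \label{choice}
\end{equation}
it has the first integral $e^{3t/\beta}(\dot x+x/\beta+\beta x^3/3)$ \cite{SL}. Chandrasekar, Senthilvelan and Lakshmanan \cite{CSL} removed the time from this integral by a point transformation and so obtained the general solution. Versions of higher degree were treated in \cite{GF,St}. Demina found all cases in which (\ref{dvp}) has an autonomous Liouvillian first integral \cite{D18}, and extended the analysis to polynomial Li\'enard equations \cite{D23}.

Much less is known about coupled oscillators, a direction announced at the end of \cite{CSL}. Particular two-component Duffing-van der Pol systems were integrated in \cite{IV}, and solvable $N$-component Li\'enard systems of other types appear in \cite{Ncoupled}. On the negative side, Yagasaki \cite{Y} proved that two coupled van der Pol oscillators are not analytically integrable near a double-Hopf equilibrium, under nonresonance and further conditions. We know of no result that determines the first integrals of the usual linearly coupled network
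\begin{equation}
\ddot x_i+\beta_ix_i^2\dot x_i+\delta_ix_i^3+\sum_{j=1}^N(A_{ij}\dot x_j+B_{ij}x_j)=0,
\qquad \beta_i\neq0. \label{net}
\end{equation}
Here $A_{ii}=\alpha_i$ and $B_{ii}=-\gamma_i$, and the off-diagonal entries give the coupling.

In this paper we first extend the solution of \cite{CSL} to any number of nonlinearly coupled oscillators. We then prove our main result, which concerns (\ref{net}). If one off-diagonal entry of $A$ or $B$ is nonzero, the network is not completely integrable. If each row has such an entry, we find all first integrals, with or without explicit time dependence. No smallness, symmetry or genericity is assumed.

The integrals are sought in a class much wider than the Liouvillian one. A holomorphic function on a domain in $\mathbb C^n$ is \emph{differentially algebraic} (DA) if it generates, together with all its partial derivatives, a field of finite transcendence degree over the rational functions. This class contains the Liouvillian, elliptic, hypergeometric and Painlev\'e functions, and it is closed under algebraic operations, composition and inversion. A function is \emph{D-finite} if it and its partial derivatives span a finite-dimensional vector space over the rational functions.

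\section{Integration of $N$ nonlinearly coupled oscillators for the parametric choice (\ref{choice})}

Let $x\in\mathbb C^N$, let $Q(x)$ be any homogeneous polynomial of degree $m-1\geq1$, and let $a\neq0$. Consider
\begin{equation}
\ddot x+(m+1)a\dot x+\frac{\dd}{\dd t}[Q(x)x]+ma^2x+maQ(x)x=0. \label{vec}
\end{equation}
For $m=3$, $a=1/\beta$ and $Q=\beta|x|^2/3$, where $|x|^2=\sum x_i^2$, this reads
\begin{equation}
\ddot x+\left(\frac4\beta+\frac\beta3|x|^2\right)\dot x+\frac{2\beta}{3}(x\cdot\dot x)x+\frac{3}{\beta^2}x+|x|^2x=0, \label{iso}
\end{equation}
which for $N=1$ is (\ref{dvp}) with the choice (\ref{choice}).

Equation (\ref{vec}) factorizes as $(\dd/\dd t+ma)(\dot x+ax+Q(x)x)=0$. Hence the vector
\begin{equation}
C=e^{mat}\left(\dot x+ax+Q(x)x\right)
\end{equation}
is constant. Following \cite{CSL}, put
\begin{equation}
w=e^{at}x,\qquad z=\frac{1-e^{-(m-1)at}}{(m-1)a}.
\end{equation}
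With a prime denoting $\dd/\dd z$, we obtain
\begin{equation}
w'=C-Q(w)w,\qquad w(0)=x_0. \label{weq}
\end{equation}
The nonlinear term is radial, as in the classical Darboux equation, so we try $w=(x_0+sC)/\rho$ with scalars $s$ and $\rho$. Then (\ref{weq}) holds if $s'=\rho$ and $\rho'=\rho\,Q(w)$, with $s(0)=0$ and $\rho(0)=1$. By homogeneity these give $\rho^{m-1}\dd\rho/\dd s=Q(x_0+sC)$. Thus $\rho^m$ is the polynomial
\begin{equation}
R(s)=1+m\int_0^sQ(x_0+\sigma C)\,\dd\sigma .
\end{equation}
For arbitrary initial data, the solution of (\ref{vec}) near $t=0$ is therefore
\begin{equation}
x(t)=e^{-at}\,\frac{x_0+sC}{R(s)^{1/m}},\qquad
\int_0^s\frac{\dd\sigma}{R(\sigma)^{1/m}}=\frac{1-e^{-(m-1)at}}{(m-1)a}, \label{sol}
\end{equation}
where $C=\dot x_0+ax_0+Q(x_0)x_0$. For (\ref{iso}) we have
\[
R(s)=1+\beta\left(|x_0|^2s+(x_0\cdot C)s^2+|C|^2s^3/3\right).
\]
When $N=1$, taking $w$ as the integration variable recovers the quadrature of \cite{CSL}.

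The integral in (\ref{sol}) is D-finite in $(s,x_0,C)$, being a primitive of an algebraic power series \cite{Lip}. So the general solution is DA, and (\ref{vec}) has $2N$ independent DA first integrals. We now show that this never happens with linear coupling.

\section{Method of determining all first integrals}

In (\ref{net}) put $\Lambda={\rm diag}(\lambda_i)$ with $\lambda_i=3\delta_i/\beta_i$, and
\begin{equation}
u_i=\dot x_i+\frac{\beta_i}{3}x_i^3+[(A-\Lambda)x]_i,\qquad E=\Lambda(A-\Lambda)-B. \label{udef}
\end{equation}
Direct differentiation gives $\dot u=-\Lambda u+Ex$. So (\ref{net}) belongs to the class
\begin{equation}
\dot x_i=u_i-F_i(x_i)-\sum_{j\neq i}P_{ij}x_j,\qquad \dot u=-\Lambda u+Ex+b. \label{gen}
\end{equation}
In (\ref{gen}) we allow arbitrary polynomials $F_i$ of a common degree $m\geq3$, arbitrary complex matrices $P,\Lambda,E$, and any constant vector $b$. Oscillator $i$ is called \emph{driven} if $(P_{ij},E_{ij})\neq(0,0)$ for some $j\neq i$. For (\ref{net}) this means $(A_{ij},B_{ij})\neq(0,0)$ for some $j\neq i$.

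\begin{theorem}
Consider any system (\ref{gen}).

(i) If oscillator $i$ is driven, every DA first integral $H(t,x,u)$ satisfies $\partial H/\partial x_i=0$.

(ii) If all oscillators are driven, every DA first integral is locally a function of the integrals
\begin{equation}
I_\ell=\ell\left(e^{\Lambda t}u-\int_0^te^{\Lambda s}b\,\dd s\right), \label{Iell}
\end{equation}
where $\ell$ is a row vector with $\ell\Lambda^kE=0$ for all $k\geq0$. The number of independent DA first integrals is exactly
\begin{equation}
N-{\rm rank}\,(E,\Lambda E,\dots,\Lambda^{N-1}E). \label{count}
\end{equation}

(iii) If some oscillator is driven, there are neither $2N$ independent DA first integrals nor $2N-1$ independent autonomous ones. The general solution is not a DA function of $t$ and the initial data.
\end{theorem}

The proof attaches to $H$ a D-finite multiplier $J$. The movable branch points of (\ref{gen}) force $J$ to be a polynomial in $x_i$, and an expansion at infinity shows that the coupling forces its degree to vanish.

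\subsection{A D-finite multiplier}

Liouvillian integrability leads to multipliers of Darboux type \cite{Si,Zh}, and in codimension one DA integrals are described by Casale's theory \cite{Ca}. We need a statement for a single DA integral in any dimension. Its proof uses the Lie algebra of the Galois groupoid of Malgrange and Umemura \cite{Ma,Um}, which we construct directly.

\begin{lemma}
Let $X$ be a polynomial vector field on $\mathbb C^n$ with a nonconstant DA first integral $H$. There are a nonzero differential form $\Omega$ with coprime polynomial coefficients, a polynomial $\mu$ and a D-finite function $J\neq0$ such that
\begin{equation}
i_X\Omega=0,\qquad \dd H\wedge\Omega=0,\qquad {\cal L}_X\Omega=\mu\Omega,\qquad XJ=\mu J. \label{mult}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $z^1,\dots,z^n$ be the coordinates, $\partial_j=\partial/\partial z^j$, $K=\mathbb C(z)$ and $K_0=\{f\in K:Xf=0\}$. Let $L$ be the field generated over $K$ by $H$ and its derivatives. We use two standard facts.

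First, a differential field and the constants of a differential extension are linearly disjoint over the constants of the smaller field \cite{Ko}.

Second, if $V$ is a $K$-space, a finite-dimensional $L$-subspace $M\subset L\otimes_KV$ lies in $L\otimes V'$ for a smallest $V'\subset V$, and $V'$ is finite-dimensional. If an operator acts on $L$ and $V$, obeys the Leibniz rule and preserves $M$, then it preserves $V'$. To see this, write the elements of $M$ as $\sum l_a\otimes p_a$ with the $l_a$ independent over $K$. The $p_a$ span $V'$. Now apply the operator and reduce modulo $L\otimes V'$.

The second fact, applied to $\dd H$ and ${\cal L}_X$, gives an ${\cal L}_X$-stable space ${\cal W}_1$ of rational one-forms with $\dd H\in L\otimes{\cal W}_1$. These forms vanish on $X$, because $XH=0$. Put ${\cal W}={\cal W}_1+K\dd K_0$, and let $\Omega$ be a generator of its top exterior power with coprime polynomial coefficients. The first three relations in (\ref{mult}) follow, and $\mu$ is a polynomial by coprimality.

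To construct $J$, let $z^i_\sigma$ be indeterminates representing the derivatives at $s=0$ of a general local parametrization $z=z(s)$, $s\in\mathbb C^n$. Here $\sigma$ is a multi-index and $z^i_0=z^i$. Put ${\cal R}=K(z^i_\sigma)$ and ${\cal R}_L=L(z^i_\sigma)$, with total derivatives $D_1,\dots,D_n$ in $s$. A vector field $v$ has the prolongation $\hat v=\sum D^\sigma(v^i)\,\partial/\partial z^i_\sigma$, which commutes with the $D_a$.

Let ${\cal J}$ be the $K$-space of linear differential operators with rational coefficients from vector fields to functions. It contains the one-forms, and the $\partial_j$ act on it by composition. For $f\in{\cal R}_L$, the operator $\delta f:v\mapsto\hat vf$ lies in ${\cal R}_L\otimes{\cal J}$. The map $\delta$ is a derivation, commutes with the $D_a$, and equals $\dd$ on $L$. The Jacobian matrix $T$ of $z(s)$ is invertible, so the $\delta z^i_\sigma$ form a basis of ${\cal R}\otimes{\cal J}$. Thus $\delta$ identifies this space with the space of differentials of ${\cal R}$.

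Put ${\cal R}_0=\{f\in{\cal R}:\hat Xf=0\}$. The space ${\cal R}\,\delta{\cal R}_0$ is stable under the $D_a$. It is also stable under changes of the parameters $s$ fixing $s=0$, which commute with every $\hat v$ and have fixed field $K$. It therefore equals ${\cal R}\otimes{\cal I}$, where ${\cal I}\subset{\cal J}$ is a subspace stable under the $\partial_j$. The quotient ${\cal Q}={\cal J}/{\cal I}$ has three properties.

(a) \emph{A rational one-form vanishes in ${\cal Q}$ exactly when it lies in $K\dd K_0$.} Indeed, $K$ and ${\cal R}_0$ are linearly disjoint over $K_0$. So the spans of their differentials meet only in the span of $\dd K_0$.

(b) \emph{On classes of one-forms, composition with $X$ agrees with ${\cal L}_X$.} We have $\hat v(T^{-1}X)=T^{-1}[v,X]$. Hence the components of $T^{-1}X$ lie in ${\cal R}_0$, and the operator $v\mapsto\omega([X,v])$ lies in ${\cal I}$ for every rational one-form $\omega$. This operator equals $X\circ\omega-{\cal L}_X\omega$.

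(c) \emph{The image of ${\cal W}$ lies in a finite-dimensional subspace ${\cal Q}'$ stable under the $\partial_j$.} All the $D^\sigma H$ are constants for $\hat X$, and ${\cal R}_L$ has finite transcendence degree over ${\cal R}$. By linear disjointness, the $D^\sigma H$ generate a field of finite transcendence degree over ${\cal R}_0$. Thus the elements $\delta D^\sigma H=D^\sigma\dd H$ span a finite-dimensional subspace of ${\cal R}_L\otimes{\cal Q}$. The elements $\partial^\sigma\dd H$ have the same span, so they span a finite-dimensional subspace of $L\otimes{\cal Q}$. The second fact gives ${\cal Q}'$.

Let $k$ be the dimension of ${\cal W}/K\dd K_0$. The space $K\dd K_0$ has a basis annihilated by ${\cal L}_X$. By (a)--(c), $\Omega$ therefore determines a nonzero $\Theta\in\bigwedge^k{\cal Q}'$ with $X\Theta=\mu\Theta$. The space $\bigwedge^k{\cal Q}'$ is an integrable linear differential system of finite rank. Near a generic point it has a full set of solutions, that is, of $K$-linear maps into germs of functions which commute with the $\partial_j$. One of them sends $\Theta$ to a nonzero germ $J$. This germ is D-finite and satisfies $XJ=\mu J$. \hfill$\square$

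\subsection{The system at infinity}

From now on $X$ is the vector field of (\ref{gen}) on $\mathbb C^{2N+1}$, including the term $\partial_t$, and oscillator 1 is driven. Multiplying each pair $(x_i,u_i)$ by a nonzero constant, we may assume that the $F_i$ are monic. Introduce
\begin{equation}
x_i=\hat x_i/\ep,\qquad u_i=\hat u_i/\ep^m,\qquad \hat u_1=r^m,\qquad \hat u_2=1. \label{scale}
\end{equation}
Let $\kappa_0$ be the algebraic closure of $\mathbb C(t,r,\hat u_3,\dots,\hat u_N)$, and $\kappa$ that of $\kappa_0(\hat x_2,\dots,\hat x_N)$. Put
\begin{equation}
Z=\sum_{j\geq2}(\hat u_j-\hat x_j^m)\frac{\partial}{\partial\hat x_j},\qquad c=mr^{m-1}.
\end{equation}
The derivation $Z$ annihilates $\kappa_0$ and commutes with $\partial_r$.

\begin{lemma}
(a) No nonzero element of $\kappa_0$ lies in $Z\kappa$. In particular $\partial_rc\notin Z\kappa$.

(b) If $g=\sum_{j\geq2}g_j\hat x_j\neq0$ with $g_j\in\kappa_0$, then $Zf+cf=g$ has no solution $f\in\kappa$.

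(c) Let $W$ be a finite-dimensional $\kappa$-space on which $Z$ and $\partial_r$ act as commuting operators obeying the Leibniz rule. If $Z\phi=\nu\phi$ with $0\neq\phi\in W$ and $\nu\in\kappa$, then $\partial_r\nu\in Z\kappa$.
\end{lemma}

\noindent\emph{Proof.} In (a) and (b), taking the normalized trace lets us assume that the solution $f$ is rational in the $\hat x_j$ over $\kappa_0$. Any variable $\hat x_j$ can then be eliminated as follows. Choose $r_j$ with $r_j^m=\hat u_j$. There is a formal coordinate $y=\hat x_j-r_j+\cdots$ in which the $j$th term of $Z$ is $-mr_j^{m-1}y\partial_y$. Expand $f$ in a Laurent series in $y$. The coefficient of $y^0$ solves the same equation with this term omitted and with $\hat x_j=r_j$ on the right.

Eliminating all the variables proves (a). For (b), keep one variable with $g_j\neq0$. This gives
\[
(\hat u_j-\hat x_j^m)\frac{\dd f}{\dd\hat x_j}+cf=g_j\hat x_j+g_0,\qquad g_0\in\kappa_0.
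\]
A pole of $f$ of order $k$ can occur only at a root $r_j$, and it requires $c=-kmr_j^{m-1}$. This is impossible, since $r$ is transcendental over $\mathbb C(r_j)$. So $f$ is a polynomial, and the left side is constant or has degree at least $m$. This is a contradiction.

For (c), put $\phi_k=\partial_r^k\phi$. Then $(Z-\nu)\phi_k=k(\partial_r\nu)\phi_{k-1}$ modulo $\phi_0,\dots,\phi_{k-2}$. Take the first linear relation $\phi_k=\sum_{j<k}f_j\phi_j$. Apply $Z-\nu$ and compare the coefficients of $\phi_{k-1}$ to get $k\,\partial_r\nu=Zf_{k-1}$. \hfill$\square$

\medskip
Part (c) is a form of the familiar fact that the exponents of an integrable linear system cannot vary with a parameter.

\subsection{The obstruction produced by the coupling}

The next lemma uses expansions at infinity, in the spirit of the Puiseux series method of \cite{D18,D23}, but with transcendental coefficients.

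\begin{lemma}
Let $J=\sum_{k=0}^dJ_kx_1^k$, where the $J_k$ are D-finite functions of the variables other than $x_1$ and $J_d\neq0$. If $XJ=\mu J$ with $\mu$ a polynomial, then $d=0$.
\end{lemma}

\noindent\emph{Proof. Step 1: formal reduction.} The $J_k$ and their derivatives span a finite-dimensional space over the rational functions of the variables other than $x_1$. Using (\ref{scale}), extend its scalars to $\kappa((\ep^{1/p}))$, and put $\theta=\ep\partial_\ep$.

We apply the Hukuhara-Turrittin-Levelt theorem \cite{Le}. It says that, for a suitable $p$, this module is a finite direct sum of modules $\kappa((\ep^{1/p}))\otimes_\kappa W$. Each $W$ is finite-dimensional over $\kappa$ and is the generalized kernel of an operator $\theta-\theta q-\rho$, with $q\in\ep^{-1/p}\kappa[\ep^{-1/p}]$ and $\rho\in\kappa$.

For each coordinate derivation $\partial$ of $\kappa$, the operator $\partial-\partial q$ commutes with $\theta-\theta q$. Its commutator with $\rho$ is the scalar $\partial\rho$, so it preserves $W$. Thus, after $\dd q$ is subtracted from the connection, $\theta$ and all the $\partial$ act on $W$. We use this modified action below.

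Project $J$ to a summand in which $J_d$ has a nonzero component, and write $x$ for $\hat x_1$. We obtain a polynomial $\Phi\in W((\ep^{1/p}))[x]$ of degree $d$ such that
\begin{equation}
Y\Phi=\nu\Phi,\qquad Y=\ep^{m-1}X,\qquad \nu=\ep^{m-1}(\mu-Xq). \label{formal}
\end{equation}
From (\ref{gen}) and (\ref{scale}),
\begin{equation}
Y=(r^m-x^m)\partial_x+Z+O(\ep). \label{Yexp}
\end{equation}
The remainder is a sum of terms $\ep^kf\partial$, with $k\geq1$, $f\in\kappa[x]$, and $\partial$ equal to $\partial_x$, $\theta$ or a coordinate derivation of $\kappa$. Since $m\geq3$, each of these terms raises the degree in $x$ by at most $m-2$. Hence $\nu$ contains no negative powers of $\ep$, and its $\ep^0$ term has the form
\[
\nu_0(x)=-d\,x^{m-1}+\mbox{lower powers of }x .
\]
Multiplying $\Phi$ by a power of $\ep$ does not change $\nu_0$. So we may assume $\Phi=\Phi_0+O(\ep^{1/p})$ with $0\neq\Phi_0\in W[x]$.

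\emph{Step 2: the zeros of $\Phi_0$.} For each $\zeta$ with $\zeta^m=1$, let $n_\zeta\geq0$ be the order of vanishing of $\Phi_0$ at $x=\zeta r$, and let $\phi_\zeta\neq0$ be its leading Taylor coefficient there. Equations (\ref{formal}) and (\ref{Yexp}) give
\[
Z\phi_\zeta=\left[\nu_0(\zeta r)+n_\zeta\zeta^{m-1}c\right]\phi_\zeta .
\]
By lemma 2(c), the $r$-derivative of each bracket lies in $Z\kappa$. Multiplying by $\zeta$ and summing removes the lower powers in $\nu_0$:
\[
\sum_\zeta\zeta\left[\nu_0(\zeta r)+n_\zeta\zeta^{m-1}c\right]=\Big(\sum_\zeta n_\zeta-d\Big)c .
\]
Lemma 2(a) now gives $\sum n_\zeta=d$. Suppose $d\geq1$. Replacing $r$ by a suitable $\zeta r$, we may assume that $n:=n_1\geq1$.

\emph{Step 3: expansion near $x=r$.} Let $E_j$ be the $j$th column of $E$. There is a formal series $h(u)=\ep^{-1}(r+h_1\ep+\cdots)$, with coefficients in $\kappa_0$, such that
\[
u_1-F_1(h)=(-\Lambda u+b+hE_1)\cdot\nabla_uh .
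\]
Indeed, the coefficient of $\ep^{k-m}$ in this equation determines $c\,h_k$ from the earlier coefficients. Subtracting it from the equation for $\dot x_1$ gives
\begin{eqnarray*}
X(x_1-h)&=&-[F_1(x_1)-F_1(h)]-(x_1-h)E_1\cdot\nabla_uh\\
&&-\sum_{j\geq2}x_j\,(P_{1j}+E_j\cdot\nabla_uh).
\end{eqnarray*}
Since $h=u_1^{1/m}+O(1)$, we have $E_j\cdot\nabla_uh=\ep^{m-1}E_{1j}/c+O(\ep^m)$. In the variable $y=x-\ep h$ it follows that
\begin{equation}
Yy=-\left(c+O(\ep,y)\right)y-\ep^\sigma\left(g+O(\ep)\right). \label{Yy}
\end{equation}
If some $P_{1j}$ with $j\geq2$ is nonzero, then $\sigma=m-1$ and $g=\sum_{j\geq2}P_{1j}\hat x_j$. Otherwise $\sigma=2m-2$ and $g=c^{-1}\sum_{j\geq2}E_{1j}\hat x_j$. In both cases $g\neq0$, because oscillator 1 is driven.

Expand $\Phi$ in powers of $y$. The coefficient of $y^n$ has order zero in $\ep$. For $k<n$ the coefficient of $y^k$ has order $o_k>0$, possibly infinite. Give $\ep$ the weight 1 and $y$ the weight
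\[
w=\min\Big\{\sigma,\ \min_{k<n}\frac{o_k}{n-k}\Big\}>0 .
\]
The part of $\Phi$ of lowest weight is then
\[
\phi_0y^n+\phi_1\ep^wy^{n-1}+\cdots+\phi_n\ep^{nw},\qquad \phi_k\in W,\quad\phi_0\neq0 .
\]
The part of $\nu$ of weight zero is $\nu_*=\nu_0(r)$. By (\ref{Yexp}) and (\ref{Yy}), $Y$ has no terms of negative weight.

Suppose $w<\sigma$. The part of $Y$ of weight zero is $Z-cy\partial_y$, so $Z\phi_k=[\nu_*+(n-k)c]\phi_k$ for all $k$. By the definition of $w$, some $\phi_k$ with $k\geq1$ is nonzero. Lemma 2(c), applied to $\phi_0$ and $\phi_k$, gives $k\,\partial_rc\in Z\kappa$. This contradicts lemma 2(a).

Suppose $w=\sigma$. The part of $Y$ of weight zero is $Z-(cy+\ep^\sigma g)\partial_y$, so
\[
Z\phi_0=(\nu_*+nc)\phi_0,\qquad Z\phi_1=(\nu_*+(n-1)c)\phi_1+ng\,\phi_0 .
\]
If $\phi_1=f\phi_0$ with $f\in\kappa$, then $Zf+cf=ng$, which contradicts lemma 2(b). Otherwise $\phi_0\wedge\phi_1$ is a nonzero element of $\bigwedge^2W$, and $Z$ multiplies it by $2(\nu_*+nc)-c$. Lemma 2(c), applied to this element and to $\phi_0$, again gives $\partial_rc\in Z\kappa$. So $d\geq1$ is impossible. \hfill$\square$

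\subsection{Proof of the theorem}

Let $H$ be a nonconstant DA first integral, and take $\Omega,\mu,J$ from lemma 1. Let $d\geq0$ be the order of the pole of $\Omega$ at $\eta=0$, where $\eta=1/x_1$. We claim that $J$ is a polynomial of degree $d$ in $x_1$.

Being D-finite, $J$ continues analytically along all paths that avoid some algebraic hypersurface $\Sigma$. Let $G=0$ be an irreducible component of $\Sigma$ that involves $x_1$. Lemma 3, applied to $G$ itself, shows that $G$ does not divide $XG$. So the resultant of $G$ and $XG$ in $x_1$ is nonzero. We can therefore choose a small polydisc $U$ in the other $2N$ variables such that $\Sigma\cap(\mathbb C\times U)$ consists of disjoint bounded graphs over $U$, each transverse to $X$.

Near a point of such a graph, choose coordinates $(\tau,y)$ in which $X=\partial_\tau$ and the graph is $\tau=0$. Since $XJ=\mu J$, every branch of $J$ has the form
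\begin{equation}
\varphi(y)\exp\int_0^\tau\mu\,\dd\tau . \label{box}
\end{equation}
Here $\varphi$ is holomorphic, as is seen by restricting to a fixed $\tau\neq0$. Thus every branch extends holomorphically across the graph, and $J$ is holomorphic on the simply connected set $\mathbb C\times U$.

Since $m\geq3$, the field $V=\eta^{m-2}X$ is holomorphic at $\eta=0$, and $V\eta=1$ there. The form $\tilde\Omega=\eta^d\Omega$ is polynomial in $\eta$ and is not divisible by $\eta$. Using $i_X\Omega=0$, we get
\[
{\cal L}_V\tilde\Omega=\tilde\mu\tilde\Omega,\qquad V(\eta^dJ)=\tilde\mu\,\eta^dJ,\qquad
\tilde\mu=\eta^{m-2}(\mu+d\,\eta^{-1}X\eta).
\]
The first equation shows that $\tilde\mu$ has no pole at $\eta=0$. The second then gives a formula like (\ref{box}) for $\eta^dJ$. So $\eta^dJ$ extends holomorphically to $\eta=0$ and does not vanish identically there. This proves the claim.

The coefficients of $J$ are combinations of the derivatives $\partial_{x_1}^kJ$ with polynomial coefficients, so they are D-finite. Lemma 3 gives $d=0$. Because $\dd x_1=-\dd\eta/\eta^2$, the polynomial form $\Omega$ cannot contain $\dd x_1$. Contracting $\dd H\wedge\Omega=0$ with $\partial_{x_1}$ yields $(\partial H/\partial x_1)\Omega=0$. This proves (i).

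For (ii), put $\tilde u=e^{\Lambda t}u-\int_0^te^{\Lambda s}b\,\dd s$, so that $X\tilde u=e^{\Lambda t}Ex$. By (i) we may write $H=\tilde H(t,\tilde u)$, and then
\[
\partial_t\tilde H+\nabla\tilde H\cdot e^{\Lambda t}Ex=0\qquad\mbox{for all }x .
\]
Hence $\partial_t\tilde H=0$ and $\nabla\tilde H\cdot e^{\Lambda t}E=0$. Differentiating in $t$ shows that $\nabla\tilde H$ annihilates the column space of $(E,\Lambda E,\dots,\Lambda^{N-1}E)$, which is invariant under $e^{\Lambda t}$. So $H$ is locally a function of the $I_\ell$. Conversely, $XI_\ell=\ell e^{\Lambda t}Ex=0$, and each $I_\ell$ is DA. This gives (\ref{count}).

For (iii), all DA integrals are annihilated by the two fields $X$ and $\partial_{x_i}$. These fields are independent, and they remain so when $\partial_t$ is dropped from $X$. This gives both bounds. Finally, if the flow were DA, the components of the flow for time $-t$ would be $2N$ independent DA first integrals. \hfill$\square$

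\section{Applications}

\subsection{Duffing-van der Pol networks}

Assume that every oscillator in (\ref{net}) is driven. This holds, for example, for symmetric coupling on a connected graph with $N\geq2$. Since $\Lambda$ is diagonal, all DA first integrals are functions of
\begin{equation}
e^{\lambda t}\sum_{i:\,\lambda_i=\lambda}\ell_iu_i,\qquad\mbox{where}\qquad\sum_{i:\,\lambda_i=\lambda}\ell_iE_{ij}=0\quad\mbox{for all }j .
\end{equation}
If the $\lambda_i$ are distinct, there is one integral for each vanishing row of $E$. By (\ref{udef}), row $i$ vanishes exactly when $\gamma_i=\lambda_i(\lambda_i-\alpha_i)$ and $B_{ij}=\lambda_iA_{ij}$ for all $j\neq i$.

As an example, take $N\geq2$ copies of (\ref{dvp}) with the integrable choice (\ref{choice}). Couple them through the Laplacian $\Delta$ of a connected graph, by adding $k_1(\Delta\dot x)_i+k_2(\Delta x)_i$ to the $i$th equation, with $(k_1,k_2)\neq(0,0)$. Then $E=(3k_1/\beta-k_2)\Delta$. If $\beta k_2\neq3k_1$, exactly one of the $2N$ integrals of the uncoupled system survives, namely
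\begin{equation}
e^{3t/\beta}\sum_{i=1}^N\left(\dot x_i+\frac1\beta x_i+\frac\beta3x_i^3\right).
\end{equation}
If $\beta k_2=3k_1$, there are exactly $N$, namely
\begin{equation}
e^{3t/\beta}\left(\dot x_i+\frac1\beta x_i+\frac\beta3x_i^3+k_1(\Delta x)_i\right),\qquad i=1,\dots,N .
\end{equation}
These counts hold however weak the coupling is. Without coupling, the second integral found in \cite{CSL} does depend on $x_i$ at fixed $u_i$. So the hypothesis in part (i) cannot be dropped.

\subsection{Van der Pol networks}

For $\delta_i=0$ we have $\Lambda=0$ and $E=-B$. If every oscillator is driven, there are exactly $N-{\rm rank}\,B$ independent DA first integrals, the quantities $\ell u$ with $\ell B=0$. In particular, a nonsingular matrix $B$ leaves only the constants. This complements the local result of \cite{Y}, which concerns a different notion of integrability. Here no condition on the equilibrium or on resonances is needed, and $N\geq2$ is arbitrary.

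\subsection{FitzHugh-Nagumo networks}

The neuronal network
\begin{equation}
\dot v_i=v_i-\frac{v_i^3}{3}-w_i+I_i+\sum_jK_{ij}v_j,\qquad \dot w_i=e_i(v_i+a_i-b_iw_i),
\end{equation}
with constant parameters and $e_i\neq0$, has the form (\ref{gen}) for $x=v$ and $u=-w$. The matrix $E=-{\rm diag}(e_i)$ is invertible. So if every row of $(K_{ij})$ has a nonzero off-diagonal entry, every DA first integral is constant, for all values of the parameters.

\section{Conclusion}

The solution of the force-free Duffing-van der Pol oscillator given in \cite{CSL} extends to any number of components when they are coupled as in (\ref{vec}). Under linear coupling, by contrast, complete integrability in differentially algebraic functions is impossible for all parameter values. When every oscillator is driven, the integrals that remain are exactly the functions of (\ref{Iell}).

For networks containing undriven oscillators we have excluded complete integrability whenever some coupling is present, but we have not listed the integrals that depend on the undriven coordinates. The theorem also makes no claim about integrals outside the differentially algebraic class.

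\end{document}
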